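\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\rr}{\mathfrak r}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Mult}{\mathrm{Mult}_\rho}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\DR}{\mathrm D^{\mathrm R}_\Delta}
\newcommand{\IR}{\mathrm I^{\mathrm R}_\Delta}
\newcommand{\DLang}{\mathcal D^{\mathrm{Lang}}_\Delta}
\newcommand{\ILang}{\mathcal I^{\mathrm{Lang}}_\Delta}
\newcommand{\DZel}{\mathcal D^{\mathrm{Zel}}_\Delta}
\newcommand{\IZel}{\mathcal I^{\mathrm{Zel}}_\Delta}
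\newcommand{\Sw}{\mathcal S}

\begin{document}
\title[Algorithms for derivatives and integrals]{A short proof of the Chan--Pattanayak algorithms for derivatives and integrals in $\mathrm{GL}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{22E50}
\keywords{Parabolic induction, Jacquet modules, multisegments, highest $\rho$-derivatives, shadow lines}

\begin{abstract}
Chan and Pattanayak gave four algorithms which compute, in Langlands data and in Zelevinsky data, the derivative and the integral of an irreducible representation of a $p$-adic general linear group under an essentially square-integrable representation. We deduce all four from one criterion. An irreducible representation $\pi$ embeds in $\tau\times\St([a,b]_\rho)$, with $\tau$ irreducible, if and only if the cuspidal supports match and $\pi$ and $\tau$ become isomorphic after taking highest cuspidal derivatives at $a,a+1,\dots,b$ in turn. Apart from basic Bernstein--Zelevinsky theory, the only input is the description of highest cuspidal derivatives by Jantzen and M\'inguez.
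\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field. The irreducible smooth complex representations of the groups $\mathrm{GL}_n(F)$ are indexed by multisegments in two ways, by the Langlands classification $\m\mapsto L(\m)$ and by the Zelevinsky classification $\m\mapsto Z(\m)$ \cite{Zel}. One would like to read off from $\m$ the socles of induced representations and of Jacquet modules. When one factor is cuspidal, this was done by Jantzen \cite{Jan} and M\'inguez \cite{Min}. When one factor is essentially square-integrable, Lapid and M\'inguez \cite{LM16} gave a recipe which passes through the M\oe glin--Waldspurger algorithm \cite{MW}, and Chan and Pattanayak \cite{CP} found direct algorithms. The purpose of this article is to give a short proof of the latter.

\subsection{Notions of derivatives and integrals}
Let $\St(\Delta)$ be the essentially square-integrable representation attached to a segment $\Delta=[a,b]_\rho$. For irreducible $\pi$ and $\tau$, consider the relation
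\begin{equation}\label{eq:rel}
\pi\hookrightarrow\tau\times\St(\Delta).
\end{equation}
By Frobenius reciprocity, it says that $\tau\boxtimes\St(\Delta)$ is a quotient of a Jacquet module of $\pi$. By second adjointness and the Gelfand--Kazhdan involution, one may replace ``quotient'' by ``submodule''. Each of $\pi$ and $\tau$ in \eqref{eq:rel} determines the other; this known fact is recovered in Proposition \ref{prop:criterion}. One calls $\pi=\IR(\tau)$ the right \emph{integral} of $\tau$, and $\tau=\DR(\pi)$ the right \emph{derivative} of $\pi$. If no $\tau$ satisfies \eqref{eq:rel}, one puts $\DR(\pi)=0$. Left integrals and derivatives are defined using $\St(\Delta)\times\tau$.

\subsection{Main results}
The operations $\DLang$, $\DZel$, $\ILang$, $\IZel$ on multisegments are recalled in Algorithms \ref{alg:DL}, \ref{alg:DZ}, \ref{alg:IL} and \ref{alg:IZ}. The first two can fail, in which case their value is written $\infty$.

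\begin{theorem}[Chan--Pattanayak {\cite[Section 1.4]{CP}}]\label{thm:main}
Let $\m$ be a multisegment and let $\Delta$ be a segment.
\begin{enumerate}
\item $\DR(L(\m))\neq0$ if and only if $\DLang(\m)\neq\infty$, and then $\DR(L(\m))\cong L(\DLang(\m))$. In all cases, $\IR(L(\m))\cong L(\ILang(\m))$.
\item $\DR(Z(\m))\neq0$ if and only if $\DZel(\m)\neq\infty$, and then $\DR(Z(\m))\cong Z(\DZel(\m))$. In all cases, $\IR(Z(\m))\cong Z(\IZel(\m))$.
\end{enumerate}
The mirror images of the four algorithms compute the left derivatives and integrals.
\end{theorem}

\subsection{Methods of proofs}
Let $\partial_c$ be the highest right $\nu^c\rho$-derivative. We call $\Sw=\partial_b\circ\cdots\circ\partial_a$ the \emph{sweep} along $\Delta$. The proof has three parts.
\begin{enumerate}
\item (A criterion, Section \ref{sec:prelim}) The sweep erases the factor $\St(\Delta)$ in \eqref{eq:rel} one point at a time, and it can be undone once the cuspidal support is known. So \eqref{eq:rel} holds exactly when the supports match and $\Sw(\pi)\cong\Sw(\tau)$. It then suffices to show that each derivative algorithm preserves the sweep and undoes the corresponding integral algorithm.
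\item (Langlands classification, Sections \ref{sec:DL} and \ref{sec:IL}) The relevant segments split into layers, and the sweep records only the corners between neighbours in a layer. The algorithms break each layer at one place and rejoin the pieces with a shift, which keeps all the corners.
\item (Zelevinsky classification, Sections \ref{sec:DZ} and \ref{sec:IZ}) The derivative algorithm shortens segments which the sweep would shorten anyway. Both algorithms produce a largest family of disjoint chains together with a smallest cut, and comparing the two cuts shows that one algorithm undoes the other.
\end{enumerate}
The proof in \cite{CP} uses the highest derivative multisegments and the removal process of \cite{Cha}, commutation and composition rules for the algorithms, iterated M\oe glin--Waldspurger algorithms, and an exotic duality. None of these is needed here, and no result of \cite{CP} is used.

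\subsection{Relation to earlier work}
Several ingredients have precedents. Lemma \ref{lem:step} is an instance of the familiar multiplicativity of highest derivatives, and is close to \cite[Lemmas 5.13 and 5.24]{CP} taken together. The sweep is the beginning of a string parametrization in the sense of crystal theory. Along the whole cuspidal line it gives the highest Bernstein--Zelevinsky derivative, cf.\ \cite[Proposition 3.6]{Cha}. Lemma \ref{lem:corners} and its proof adapt \cite[Lemma 7.2]{CP}, which appears there among the applications and serves here as a starting point.

The layers and their corners are Viennot's shadow lines \cite{Vie}. The Robinson--Schensted--Knuth correspondence was brought into this subject by Gurevich and Lapid \cite{GL}, who also use void segments as place holders. The cuts in Section \ref{sec:IZ} are those of Menger's theorem; compare the min-cut formula of Knight and Zelevinsky \cite{KZ} for the Zelevinsky involution. For much more general socle formulas, phrased in terms of generic extensions of modules over preprojective algebras, see \cite{LM25,LM26,Dro}.

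\section{Preliminaries}\label{sec:prelim}

\subsection{Segments and multisegments}
Representations are smooth, complex and of finite length. Parabolic induction $\times$ and Jacquet modules are normalized. Fix an irreducible cuspidal representation $\rho$, and put $\nu=|\det|_F$ and $\rho_c=\nu^c\rho$ for $c\in\mathbb Z$.

We write $[x,y]=[x,y]_\rho$ for the segment $\{\rho_x,\dots,\rho_y\}$, with \emph{start} $x$ and \emph{end} $y$. The segment $[y+1,y]$ is void, and void segments are discarded unless we say otherwise. We write $[x,y]\prec[x',y']$ if $x<x'\le y+1\le y'$, and then the two segments are \emph{linked}. Let $\Mult$ be the set of finite multisets of such segments, written additively. For $\m\in\Mult$, the members with start $c$ form $\m[c]$, the members with end $c$ form $\m\langle c\rangle$, and $|\m|$ is the number of members. Cuspidal supports are counted with multiplicity and denoted by $\supp$. Both $L(\m)$ and $Z(\m)$ have support $\supp\m$, the sum of the members of $\m$.

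The representation $\St([x,y])$ is the socle of $\rho_y\times\cdots\times\rho_x$, and its minimal nonzero Jacquet module is $\rho_y\boxtimes\cdots\boxtimes\rho_x$. By \cite[Sections 4 and 9]{Zel}, the $e$-fold product $\rho_x^{e}=\rho_x\times\cdots\times\rho_x$ is irreducible, and
\begin{equation}\label{eq:St}
\St([x,y])\hookrightarrow\St([x+1,y])\times\rho_x,\qquad \rho_x\times\St([x,y])\cong\St([x,y])\times\rho_x .
\end{equation}
A non-void segment $\Delta=[a,b]$ is fixed from now on.

\subsection{Gelfand--Kazhdan involution and cuspidal lines}\label{ss:reductions}
The involution $g\mapsto{}^tg^{-1}$ reverses the order of products. In both classifications it acts by the mirror map $[x,y]_\rho\mapsto[-y,-x]_{\rho^\vee}$. Hence the last assertion of Theorem \ref{thm:main} follows from the others.

Every irreducible representation is a product $\tau'\times\tau$, where $\tau$ is supported on the line $\{\rho_c\}$ and $\tau'$ is supported off it. All such products are irreducible, so $\IR(\tau'\times\tau)\cong\tau'\times\IR(\tau)$. Thus $\IR$ and $\DR$ leave the segments on other lines untouched, as do the algorithms. We may therefore work in $\Mult$.

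\subsection{Highest $\rho$-derivatives}
A representation is \emph{$c$-reduced} if none of its Jacquet modules has a composition factor of the form $\omega\boxtimes\rho_c$. By the geometric lemma \cite{BZ}, a product of $c$-reduced representations is $c$-reduced.

Let $\pi$ be irreducible. By \cite[Lemma 2.1.2]{Jan}, there is a unique pair consisting of an irreducible $c$-reduced representation $\partial_c\pi$ and an integer $e\geq0$ such that
\begin{equation}\label{eq:highest}
\pi\hookrightarrow\partial_c\pi\times\rho_c^{e},
\end{equation}
and $\pi$ is the only irreducible submodule of the right-hand side.

To describe $\partial_c$ on a multisegment $\m$, we name two groups of its members:
\begin{center}
\begin{tabular}{l|c|c}
 & \emph{targets} & \emph{guards}\\ \hline
Langlands classification & $\m[c]$ & $\m[c+1]$\\
Zelevinsky classification & $\m\langle c\rangle$ & $\m\langle c-1\rangle$
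\end{tabular}
\end{center}
In either case, a target is linked to a guard exactly when it is not longer than the guard. The guards act one at a time, from longest to shortest. Each one \emph{protects} the longest target which is linked to it and not yet protected, if there is such a target. Let $\partial_c\m$ be the result of deleting $\rho_c$ from every unprotected target.

\begin{theorem}[{\cite[Theorem 2.2.1]{Jan}, \cite[Th\'eor\`eme 7.5]{Min}; see also \cite[Theorem 5.11]{LM16}}]\label{thm:JM}
With the respective meanings of $\partial_c\m$, we have $\partial_cL(\m)\cong L(\partial_c\m)$ and $\partial_cZ(\m)\cong Z(\partial_c\m)$.
\end{theorem}

The two statements are exchanged by the Zelevinsky involution followed by the mirror map. We shall often reorder the guards. This is allowed by the following argument, familiar from parking functions.

\begin{lemma}\label{lem:order}
The multiset of protected targets does not depend on the order in which the guards act.
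\end{lemma}

\begin{proof}
It suffices to swap two consecutive guards. If both would choose the same segment when acting first, then they have the same candidates, and in either order they protect the two longest candidates (or the only one). Otherwise neither affects the choice of the other.
\end{proof}

\subsection{A criterion in terms of sweeps}
Put $\Sw=\partial_b\circ\cdots\circ\partial_a$, both on irreducible representations and on multisegments. We refer to $\partial_c$ as \emph{step $c$} of the sweep $\Sw$.

\begin{lemma}\label{lem:step}
Let $\pi$ and $\tau$ be irreducible and let $c\le b$. If $\pi\hookrightarrow\tau\times\St([c,b])$, then $\partial_c\pi\hookrightarrow\partial_c\tau\times\St([c+1,b])$.
\end{lemma}

\begin{proof}
The representation $X=\partial_c\tau\times\St([c+1,b])$ is $c$-reduced. By \eqref{eq:highest} for $\tau$ and by \eqref{eq:St},
\[
\pi\hookrightarrow\partial_c\tau\times\rho_c^{e}\times\St([c,b])\cong\partial_c\tau\times\St([c,b])\times\rho_c^{e}\hookrightarrow X\times\rho_c^{e+1}.
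\]
So $\pi\hookrightarrow\omega\times\rho_c^{e+1}$ for some composition factor $\omega$ of $X$. Since $\omega$ is $c$-reduced, $\omega\cong\partial_c\pi$. By the geometric lemma, the only composition factor of the form $\omega'\boxtimes\rho_c^{e+1}$ in the Jacquet module of $\omega\times\rho_c^{e+1}$, and hence in that of $\pi$, is $\omega\boxtimes\rho_c^{e+1}$. Frobenius reciprocity gives a nonzero map from the Jacquet module of $\pi$ to $X\boxtimes\rho_c^{e+1}$. An irreducible submodule of its image must be $\omega\boxtimes\rho_c^{e+1}$, so $\omega\hookrightarrow X$.
\end{proof}

\begin{proposition}\label{prop:criterion}
An irreducible representation is determined by its support and its sweep. For irreducible $\pi$ and $\tau$, we have $\pi\hookrightarrow\tau\times\St(\Delta)$ if and only if
\[
\supp\pi=\supp\tau+\Delta\quad\text{and}\quad\Sw(\pi)\cong\Sw(\tau).
\]
\end{proposition}

\begin{proof}
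The exponent in \eqref{eq:highest} at step $c$ of the sweep of $\pi$ is the multiplicity of $\rho_c$ in $\supp\pi-\supp\Sw(\pi)$. Knowing these exponents, we can undo the steps $b,\dots,a$ by taking socles. This proves the first assertion.

The two conditions are necessary by Lemma \ref{lem:step}, applied for $c=a,\dots,b$. If they hold, then $\pi$ has the same support and the same sweep as an irreducible submodule of $\tau\times\St(\Delta)$, and so is isomorphic to it.
\end{proof}

\begin{corollary}\label{cor:AB}
Fix one of the two classifications, and let $\mathcal D$ and $\mathcal I$ be its two algorithms. The corresponding part of Theorem \ref{thm:main} is a consequence of the following statements.
\begin{enumerate}
\item[(A)] If $\n=\mathcal D(\m)\ne\infty$, then $\supp\m=\supp\n+\Delta$ and $\Sw(\m)=\Sw(\n)$.
\item[(B)] $\mathcal D(\mathcal I(\n))=\n$ for every $\n\in\Mult$.
\end{enumerate}
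\end{corollary}

\begin{proof}
Write $\Pi$ for $L$ or $Z$. By (A), Theorem \ref{thm:JM} and Proposition \ref{prop:criterion}, we have $\DR(\Pi(\m))\cong\Pi(\mathcal D(\m))$ whenever $\mathcal D(\m)\neq\infty$. Taking $\m=\mathcal I(\n)$ and using (B), we get $\IR(\Pi(\n))\cong\Pi(\mathcal I(\n))$. Finally, suppose that $\DR(\Pi(\m))$ is nonzero, say isomorphic to $\Pi(\n)$. Then $\Pi(\m)\cong\IR(\Pi(\n))$, so $\m=\mathcal I(\n)$ and $\mathcal D(\m)=\n\neq\infty$.
\end{proof}

The rest of the article is combinatorial.

\section{Derivatives in Langlands classification}\label{sec:DL}

In this section we prove (A) for Langlands data.

\subsection{Layers}
A segment $[x,y]$ is \emph{in range} if $a\le x\le b+1$ and $y\ge b$. Let $\m_{[a,b]}$ be the part of $\m$ which is in range. Here and in Section \ref{sec:IL}, a multisegment in range may contain copies of the void segment $[b+1,b]$. This segment is contained in every segment in range. It is never a target and it protects nothing.

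Two segments in range are either nested or linked. A \emph{ladder} is a nonempty set of segments in range, no two of which are nested. We list its members so that the starts, and hence also the ends, increase strictly.

Let $\p$ be a multisegment in range. An \emph{outer layering} of $\p$ is a decomposition $\p=C_1+\dots+C_k$ into ladders such that every member of $C_{i+1}$ is contained in a member of $C_i$. There is exactly one: $C_1$ consists of one copy of each segment of $\p$ which is maximal under inclusion, $C_2$ is obtained in the same way from $\p-C_1$, and so on.

\subsection{Algorithm for derivatives}

\begin{algorithm}[{\cite[Algorithm 3.4]{CP}}]\label{alg:DL}
Let $\m\in\Mult$.

Step 1. (Layers) Let $C_1,\dots,C_k$ be the outer layers of $\m_{[a,b]}$.

Step 2. (Selection) Put $x_k=b+1$. For $i=k,\dots,1$, let $[x_{i-1},y_i]$ be the last member of $C_i$ whose start is at most $x_i$.

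Step 3. (Truncation) If $x_0=a$, then $\DLang(\m)$ is obtained from $\m$ by replacing each $[x_{i-1},y_i]$ with $[x_i,y_i]$. Otherwise $\DLang(\m)=\infty$.
\end{algorithm}

The segment selected in $C_{i+1}$ lies in some member of $C_i$. So the selection in $C_i$ is possible, and it yields that member or a later one. Hence $x_0\le\dots\le x_k$ and $y_1\ge\dots\ge y_k$. Void segments have no effect: each forms one of the last layers by itself, and is selected and left unchanged.

\begin{remark}
The wording in \cite{CP} is different, so we give the dictionary. By the greedy choice of the first ``upward sequence'', every $[x,y]\in\m_{[a,b]}$ lies in the last member of that sequence with start at most $x$. Thus the successive upward sequences are the outer layers. For $x<c\le b+1$, the ``removable free section'' of $[x,y]$ contains $[x,c-1]$ exactly when $[x,y]$ is the last member of its layer with start at most $c$. So the segments selected in \cite{CP} are our $[x_{i-1},y_i]$ with $x_{i-1}<x_i$. Step 3 does not change the others.
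\end{remark}

\begin{example}\label{ex:L}
Let $\Delta=[1,3]$, and let $\m$ have the outer layers $[1,7]+[3,8]$, \ $[2,6]$, \ $[2,3]+[3,5]$. The algorithm selects $[3,5]$, $[2,6]$, $[1,7]$. Its output $\n$ has the outer layers $[2,7]+[3,8]$, \ $[2,3]+[3,6]$, \ $[4,5]$. Both $\m$ and $\n$ have the sweep $[2,3]+[2,7]+[4,5]+[4,6]+[4,8]$.
\end{example}

\subsection{The sweep in terms of layers}
The \emph{corners} of a ladder $C=[s_1,t_1]+\dots+[s_r,t_r]$ are the terms of
\[
C^\flat=[s_2-1,t_1]+\dots+[s_r-1,t_{r-1}]+[b+1,t_r].
\]

\begin{lemma}\label{lem:corners}
If $\p$ is in range, with outer layers $C_1,\dots,C_k$, then $\Sw(\p)=C_1^\flat+\dots+C_k^\flat$.
\end{lemma}

\begin{proof}
We use descending induction on $a$. It starts at $a=b+1$, where the sweep has no steps and each layer is a single segment $[b+1,t]$.

Let $a\le b$ and consider step $a$. By the definition of the layers, the targets are $T_1\supseteq\dots\supseteq T_h$ for some $h\geq 0$, where $T_j$ is the first member of $C_j$. Let the guards act in the order of their layers. We claim that a guard $G\in C_i$ protects $T_i$ if $i\le h$, and nothing otherwise. Indeed, for $j<i$ and $j\le h$, the guard $G$ lies in a member of $C_j$, which is either $T_j$ or a guard. So $T_j$ is either not linked to $G$ or, by induction on $i$, already protected. If $i\le h$, then $T_i$ is the longest of the other targets, is linked to $G$, and is still unprotected. This proves the claim.

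Thus $T_i=[a,t]$ is protected exactly when it has a successor in $C_i$ with start $a+1$. In that case it is the first corner of $C_i$ and takes no further part in the sweep, and we remove it from $C_i$. Otherwise it becomes $[a+1,t]$, which keeps $C_i$ a ladder and does not change $C_i^\flat$. In both cases, a segment with start greater than $a$ which lay in a member of $C_i$ still does. So the modified ladders form an outer layering in range for $[a+1,b]$, and the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{lem:range}
Let $\p=\m_{[a,b]}$. Then $\Sw(\m)$ is determined by $\m-\p$, by $\Sw(\p)$, and by the numbers $|\p[c]|$ for $a<c\le b$.
\end{lemma}

\begin{proof}
A target or guard is out of range exactly when its end is less than $b$, and the sweep does not change ends. At step $c$, let the guards in range act first. A target out of range is linked to all of these guards and is shorter than all targets in range. A guard out of range is linked to no target in range.

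So the part in range evolves as it does in the sweep of $\p$. It affects the rest only through the number of guards in range which find no target in range, since these protect the longest targets out of range. That number is $|\p[c+1]|-|\Sw(\p)[c]|$. It is irrelevant for $c=b$, when all targets are in range.
\end{proof}

\subsection{Rejoining layers}

\begin{lemma}\label{lem:rejoin}
Let $a=x_0\le\dots\le x_k=b+1$ and $y_1\ge\dots\ge y_k\ge b$. Suppose that, for $1\le i\le k$, both
\begin{equation}\label{eq:rejoin}
C_i=A_{i-1}+[x_{i-1},y_i]+B_i\qquad\text{and}\qquad C_i'=A_i+[x_i,y_i]+B_i
\end{equation}
are ladders written in increasing order, where $A_0=A_k=\emptyset$. Then:
\begin{enumerate}
\item[(i)] $(C_i)$ is an outer layering if and only if $(C'_i)$ is one;
\item[(ii)] $\sum_iC_i^\flat=\sum_i(C_i')^\flat$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The middle terms are nested in both families. For $1\le i<k$, we show that the members of $B_{i+1}$ and of $A_i$ impose the same conditions on the two families.

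A member of $B_{i+1}$ must lie in a member of $C_i$, respectively of $C_i'$. It starts after $x_i$. If its end is at most $y_i$, it lies in both middle terms. If not, only members of $B_i$ can contain it, in either family.

A member of $A_i$ must lie in a member of $C_i$, respectively (when $i>1$) of $C'_{i-1}$. It ends before $y_i$. If its start is at least $x_{i-1}$, as is automatic for $i=1$, it lies in the relevant middle terms. If not, only members of $A_{i-1}$ can contain it, in either family.

(ii) Each member contributes one corner, which depends only on its own end and on the start of its successor, if any. In both families, $A_i$ is followed by a segment with start $x_i$, and the middle term with end $y_i$ is followed by $B_i$.
\end{proof}

\subsection{Main result}

\begin{proposition}\label{prop:AL}
Statement \textup{(A)} holds for $\DLang$.
\end{proposition}

\begin{proof}
Let $\n=\DLang(\m)\ne\infty$. The deleted pieces $[x_{i-1},x_i-1]$ partition $\Delta$, which gives the condition on supports.

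Break each outer layer of $\m_{[a,b]}$ at its selected member, writing $C_i=A_{i-1}+[x_{i-1},y_i]+B_i$. Then $A_0=\emptyset$, because $x_0=a$. Put $A_k=\emptyset$ and define $C_i'$ by \eqref{eq:rejoin}. The members of $A_i$ start before $x_i$ and end before $y_{i+1}\le y_i$. Those of $B_i$ end after $y_i$, and they start after $x_i$ by the selection rule. So $C_i'$ is a ladder in increasing order.

By Lemma \ref{lem:rejoin}(i), the $C_i'$ are the outer layers of $\n_{[a,b]}$. Lemmas \ref{lem:rejoin}(ii) and \ref{lem:corners} now give $\Sw(\m_{[a,b]})=\Sw(\n_{[a,b]})$. The multisets of starts of $\m_{[a,b]}$ and $\n_{[a,b]}$ differ only in that one $a$ has become $b+1$. Hence $\Sw(\m)=\Sw(\n)$ by Lemma \ref{lem:range}.
\end{proof}

\section{Derivatives in Zelevinsky classification}\label{sec:DZ}

In this section we prove (A) for Zelevinsky data, by running the two sweeps side by side.

\subsection{Algorithm for derivatives}
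A \emph{chain} is a sequence of non-void segments
\[
[t_{a-1},a-1]\prec[t_a,a]\prec\dots\prec[t_b,b].
\]
The relations $\prec$ here just say that $t_{a-1}<\dots<t_b$. The \emph{upward chain} of a multisegment begins with its longest member with end $a-1$, and at each stage takes the longest member which can come next. The \emph{downward chain} begins with the shortest member with end $b$, and at each stage takes the shortest member which can come before.

If the multisegment contains any chain $([t_c,c])$, then both constructions can be completed. Indeed, by induction the start chosen for the end $c$ is at most $t_c$ in the first construction, and at least $t_c$ in the second.

\begin{algorithm}[{\cite[Algorithm 4.2]{CP}}]\label{alg:DZ}
Let $\m\in\Mult$.

Step 1. (Removal) Remove upward chains from $\m$, one after another, until the remainder $\rr$ contains no chain.

Step 2. (Selection) Put $z_{b+1}=b+1$. For $c=b,\dots,a$, let $z_c$ be the largest $x<z_{c+1}$ with $[x,c]\in\rr$. If there is none, put $z_c=-\infty$.

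Step 3. (Truncation) If all $z_c$ are finite, then $\DZel(\m)$ is obtained from $\m$ by replacing $[z_c,c]$ with $[z_c,c-1]$ for $a\le c\le b$. Otherwise $\DZel(\m)=\infty$.
\end{algorithm}

\begin{example}\label{ex:Z}
Let $\Delta=[4,5]$ and $\m=[0,3]+[1,4]+[2,4]+[3,4]+[3,5]+[5,5]$. The algorithm removes $[0,3]\prec[1,4]\prec[3,5]$ and finds $z_5=5$, $z_4=3$. Its output is $\n=[0,3]+[3,3]+[1,4]+[2,4]+[3,5]$. Both $\m$ and $\n$ have the sweep $[0,3]+[2,3]+[3,3]+[1,4]+[3,5]$.
\end{example}

\subsection{Main result}

\begin{proposition}\label{prop:AZ}
Statement \textup{(A)} holds for $\DZel$.
\end{proposition}

\begin{proof}
Let $\n=\DZel(\m)\neq\infty$. The condition on supports is clear. Let $M_c$ be the multisegment protected at step $c$ of the sweep of $\m$, and put $M_{a-1}=\m\langle a-1\rangle$. At step $c$, the guards are $M_{c-1}$ and the targets are $\m\langle c\rangle$.

At every step, let the members of the removed chains act first, in the order of removal. By the definition of upward chains, they protect their successors in those chains. So every unprotected target belongs to $\rr$, and a member of $\rr$ can only be protected by a member of $\rr$. If the selected segment $[z_c,c]\in\rr$ were protected, we could follow the guards back to the end $a-1$, and the selected segments forward to the end $b$. This would give a chain in $\rr$, which is impossible. Together with the choice of $z_c$, this shows:
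\begin{itemize}
\item[$(*)$] at step $c$, a copy of $[z_c,c]$ is unprotected, and every target $[x,c]$ with $z_c<x<z_{c+1}$ is protected.
\end{itemize}

We claim that step $c$ of the sweep of $\n$ protects exactly $M_c+[z_{c+1},c]$. By induction on $c$, its guards and its targets are
\[
M_{c-1}+[z_c,c-1]\qquad\text{and}\qquad\m\langle c\rangle-[z_c,c]+[z_{c+1},c].
\]
If the new guard $[z_c,c-1]$ is void, then so is the new target $[z_{c+1},c]$.

Run step $c$ for $\m$ with the guards in order of decreasing length, so that the targets are protected in order of increasing start. Pause as soon as all members of $M_c$ with start less than $z_{c+1}$ are protected. Up to this point the same choices are made for $\n$, since the missing target is unused and the new target is shorter than those chosen. Now let the new guard act. By $(*)$, it protects the new target, or nothing if that is void. The remaining guards then act as they do for $\m$. This proves the claim.

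So at each step the unprotected targets for $\n$ are those for $\m$, less one copy of $[z_c,c]$. That copy was already shortened in passing from $\m$ to $\n$. Hence $\Sw(\n)=\Sw(\m)$.
\end{proof}

\section{Integrals in Langlands classification}\label{sec:IL}

We now prove (B) for Langlands data, using Lemma \ref{lem:rejoin} in the other direction.

\subsection{Inner layers}
Let $\p$ be in range. Peeling off minimal segments instead of maximal ones gives the \emph{inner layering} $\p=E_1+\dots+E_k$. We number its ladders so that $E_k$ is peeled off first. Thus every member of $E_i$ contains a member of $E_{i+1}$.

A \emph{nest} in $\p$ is a submultisegment $\Gamma_1\supseteq\dots\supseteq\Gamma_r$. If we order equal members arbitrarily, then $\p$ becomes a poset under inclusion, and the two layerings are its partitions by depth and by height, as in \cite{Mir}. So both have $k$ layers, where $k$ is the greatest length of a nest. The $i$-th term of a nest of length $k$ has depth $i$ and height $k+1-i$. Therefore
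\begin{equation}\label{eq:nest}
\text{the $i$-th term of a nest of length $k$ occurs in the $i$-th layer of both layerings.}
\end{equation}

\subsection{Algorithm for integrals}

\begin{algorithm}[{\cite[Algorithm 5.3]{CP}}]\label{alg:IL}
Let $\n\in\Mult$, and adjoin to it one void segment $[b+1,b]$.

Step 1. (Layers) Let $E_1,\dots,E_k$ be the inner layers of $\n_{[a,b]}$. Thus $E_k=[b+1,b]$.

Step 2. (Selection) Put $x_0=a$. For $i=1,\dots,k$, let $[x_i,y_i]$ be the first member of $E_i$ whose start is at least $x_{i-1}$.

Step 3. (Extension) $\ILang(\n)$ is obtained from $\n$ by replacing each $[x_i,y_i]$ with $[x_{i-1},y_i]$.
\end{algorithm}

The segment selected in $E_{i-1}$ contains some member of $E_i$. So the selection in $E_i$ is possible, and it yields that member or an earlier one. Hence the selected segments form a nest of length $k$, with $x_k=b+1$.

\begin{remark}
The ``downward sequences'' of \cite{CP} are $E_{k-1},\dots,E_1$, in this order. A point $c\geq a$ is an ``addable free point'' of $[x,y]$ exactly when $c<x$ and $[x,y]$ is the first member of its layer with start at least $c$. So the segments selected in \cite{CP} are our $[x_i,y_i]$ with $i<k$ and $x_{i-1}<x_i$. Our void layer produces the extra segment $[x_{k-1},b]$ which is added there.
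\end{remark}

\begin{example}
For $\n$ as in Example \ref{ex:L}, the inner layers are $[2,7]+[3,8]$, \ $[3,6]$, \ $[2,3]+[4,5]$, \ $[4,3]$. The algorithm selects $[2,7]$, $[3,6]$, $[4,5]$, $[4,3]$ and returns $\m$.
\end{example}

\subsection{Main result}

\begin{proposition}\label{prop:BL}
For every $\n\in\Mult$, we have $\DLang(\ILang(\n))=\n$.
\end{proposition}

\begin{proof}
We keep the notation of Algorithm \ref{alg:IL}. In any nest of length $k$ in $\n_{[a,b]}$, the $i$-th term occurs in $E_i$ by \eqref{eq:nest}. By the selection rule and induction on $i$, its start is at least $x_i$.

Again by \eqref{eq:nest}, the outer layers of $\n_{[a,b]}$ can be written in increasing order as
\[
C_i'=A_i+[x_i,y_i]+B_i,
\]
and $A_k=\emptyset$ because the void segment forms a layer by itself. We claim that every $\Gamma\in A_i$ ends before $y_{i+1}$. Otherwise $\Gamma$ contains $[x_{i+1},y_{i+1}]$. By the definition of outer layers, we could then choose $\Gamma_j\in C_j'$ for $j<i$ so that
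\[
\Gamma_1\supseteq\dots\supseteq\Gamma_{i-1}\supseteq\Gamma\supseteq[x_{i+1},y_{i+1}]\supseteq\dots\supseteq[x_k,y_k].
\]
This is a nest of length $k$ whose $i$-th term starts before $x_i$, a contradiction.

Put $A_0=\emptyset$. By the claim, each $C_i=A_{i-1}+[x_{i-1},y_i]+B_i$ is a ladder in increasing order. By Lemma \ref{lem:rejoin}(i), these are the outer layers of $\ILang(\n)_{[a,b]}$. The members of $B_i$ start after $x_i$, so Algorithm \ref{alg:DL} selects $[x_{i-1},y_i]$ in $C_i$ for $i=k,\dots,1$. As $x_0=a$, it returns $\n$.
\end{proof}

\section{Integrals in Zelevinsky classification}\label{sec:IZ}

It remains to prove (B) for Zelevinsky data. The two algorithms may remove different chains, so we compare them by counting.

\subsection{Algorithm for integrals}

\begin{algorithm}[{\cite[Algorithm 6.1]{CP}}]\label{alg:IZ}
Let $\n\in\Mult$.

Step 1. (Removal) Remove downward chains from $\n$, one after another, until the remainder $\rr$ contains no chain.

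Step 2. (Selection) Put $z_{a-1}=-\infty$. For $c=a,\dots,b$, let $z_c$ be the smallest $x>z_{c-1}$ with $[x,c-1]\in\rr$. If there is none, put $z_c=c$, so that $[z_c,c-1]$ is void.

Step 3. (Extension) $\IZel(\n)$ is obtained from $\n$ by replacing $[z_c,c-1]$, void or not, with $[z_c,c]$ for $a\le c\le b$.
\end{algorithm}

Here $z_a<\dots<z_b\le b$. Once a selected segment is void, so are all later ones.

\begin{example}
For $\n$ as in Example \ref{ex:Z}, the algorithm removes $[0,3]\prec[2,4]\prec[3,5]$, which is not the chain removed there. It nevertheless finds $z_4=3$, $z_5=5$ and returns $\m$.
\end{example}

\subsection{Chains and cuts}
Let $z$ be the sequence produced by Algorithm \ref{alg:DZ} or \ref{alg:IZ}, completed by $z_{a-1}=-\infty$ and $z_{b+1}=b+1$. We say that $z$ \emph{cuts} a segment $[x,c]$ if
\[
a-1\le c\le b\qquad\text{and}\qquad z_c<x<z_{c+1}.
\]

\begin{lemma}\label{lem:cut}
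The sequence $z$ cuts a member of every chain. If the algorithm removed $k$ chains, then $z$ cuts exactly $k$ members of the input, counted with multiplicity.
\end{lemma}

\begin{proof}
Given a chain $([t_c,c])$, take the least $c$ with $t_c<z_{c+1}$; it exists because $t_b\le b$. Either $c=a-1$ or $t_c>t_{c-1}\ge z_c$, so $[t_c,c]$ is cut. It remains to show that $z$ cuts no member of $\rr$ and at most one member of each removed chain.

\emph{Algorithm \ref{alg:DZ}.} By the selection rule, a cut member of $\rr$ must have end $a-1$. Then all of $z_a,\dots,z_b$ are finite, and that member forms a chain in $\rr$ with the selected segments, which is impossible. In a removed chain, suppose that $t_c<z_{c+1}$ with $c<b$. Then $[z_{c+1},c+1]\in\rr$ was available as the next member, so $t_{c+1}\le z_{c+1}<z_{c+2}$. By induction, no member after a cut member is cut.

\emph{Algorithm \ref{alg:IZ}.} By the selection rule, a cut member of $\rr$ must have end $b$. Then $z_b<b$, so no selected segment is void, and we again get a chain in $\rr$. In a removed chain, suppose that $t_c>z_c$ with $c\geq a$. Then $[z_c,c-1]$ is a non-void member of $\rr$ and was available, so $t_{c-1}\ge z_c>z_{c-1}$. By induction, no member before a cut member is cut.
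\end{proof}

\subsection{Main result}

\begin{proposition}\label{prop:BZ}
For every $\n\in\Mult$, we have $\DZel(\IZel(\n))=\n$.
\end{proposition}

\begin{proof}
Suppose that Algorithm \ref{alg:IZ} removes $k$ chains from $\n$ and produces the sequence $z$. Put $\m=\IZel(\n)$. Then $\m$ contains the sum of these $k$ chains and of the segments $[z_c,c]$. Since $z$ cuts neither $[z_c,c-1]$ nor $[z_c,c]$, it cuts exactly $k$ members of $\m$, by Lemma \ref{lem:cut}.

Suppose that Algorithm \ref{alg:DZ} removes $k'$ chains from $\m$ and produces $z'$. Then $z'$ cuts exactly $k'$ members of $\m$. Each of the two sequences cuts a member of every chain in the other family, so $k\le k'\le k$.

It follows that the members of $\m$ cut by $z'$ are exhausted by the first family of chains. Hence $z'$ cuts none of the segments $[z_c,c]$. Starting from $z_{b+1}=z'_{b+1}$, we get $z_c\le z_c'$ for all $c$ by descending induction: we have $z_c<z_{c+1}\le z'_{c+1}$, and $[z_c,c]$ is not cut by $z'$.

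In particular $z'_a,\dots,z'_b$ are finite, and $\m$ contains the sum of the second family of chains and of the segments $[z'_c,c]$. The same argument with the roles exchanged gives $z'_c\le z_c$. So $z'=z$, and $\DZel(\m)=\n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{ss:reductions} and Corollary \ref{cor:AB}, it suffices to have (A) and (B) in each classification. These are Propositions \ref{prop:AL} and \ref{prop:BL} for the Langlands classification, and Propositions \ref{prop:AZ} and \ref{prop:BZ} for the Zelevinsky classification.
\end{proof}

\end{document}
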